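\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtcolorbox{problem}[1]{colback=black!2,colframe=black!45,
  colbacktitle=black!8,coltitle=black,title={#1},fonttitle=\bfseries,
  boxrule=0.5pt,arc=2pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bun}[2]{\langle #1,#2\rangle}

\title{The Two-Dimensional Moore Sandpile is P-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

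\begin{document}
\maketitle

\begin{abstract}
We prove that prediction for the two-dimensional Abelian sandpile with
the Moore neighborhood is $\PP$-complete under logspace many-one
reductions. The input is a stable configuration and one extra grain,
and the question is whether a designated cell ever topples. In 1999,
Moore and Nilsson proved $\PP$-completeness of sandpile prediction in
dimension three and higher. In dimension two the problem has remained
open for both standard neighborhoods, von Neumann and Moore, and
Gajardo and Goles proved in 2006 that neither admits a crossover gate.

Our reduction needs no crossover gate. It stores each bit on many
alternating wires and uses avalanches that run against the direction of
the computation. Two stored bits can then exchange places at the cost
of a constant number of wires, and the same holds for every gate that
does not increase Hamming distance. Such gates cannot duplicate a bit.
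We show that they nevertheless evaluate arbitrary circuits with
polynomial overhead, by means of a catalytic construction.

The result extends to every non-planar lattice given by a finite
symmetric neighborhood generating $\ZZ^2$. Only the square and
triangular lattices are left out. We also prove that recognizing the
recurrent configurations of the Moore sandpile is $\PP$-complete.
\end{abstract}

\section{Introduction}

Can a dynamics be hard to predict if it cannot make two signals cross?
In the sandpile model~\cite{btw,dhar}, each cell of a lattice holds some
grains. A cell with at least as many grains as neighbors \emph{topples}
and gives one grain to each of them. A single added grain may start a
long avalanche, and the \emph{prediction problem} asks whether this
avalanche reaches a given cell.

Direct simulation answers the question in polynomial time. The issue is
whether simulation can be avoided. If prediction lies in $\NC$, it can
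be solved in polylogarithmic time on polynomially many processors. If
it is $\PP$-complete, no such algorithm exists unless
$\NC=\PP$~\cite{ghr}. Moore and Nilsson~\cite{mn} placed the
one-dimensional problem in $\NC$ and proved $\PP$-completeness from
dimension three on. Formenti and Perrot~\cite{fp} single out dimension
two as the major open problem of the subject, and pose it for both the
four-cell von Neumann neighborhood and the eight-cell Moore
neighborhood (their Open Question~4).

Hardness proofs in this area draw a monotone circuit on the lattice,
with a chain of topplings for each wire. Planar monotone circuits can
be evaluated in $\NC$~\cite{dk}, so these proofs rely on a
\emph{crossover gate}, through which two avalanches pass independently.
Gajardo and Goles~\cite{gg} proved that no such gate exists for either
neighborhood. This has been the main evidence against hardness, and no
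other way of encoding circuits was known~\cite{clp}.

Montealegre and R\'ios-Wilson~\cite{mr} recently overcame a similar
obstacle for the two-dimensional majority rule by encoding values in
arrival times, and they suggested a comparison with sandpiles. The set
of cells that eventually topple does not depend on timing, so a
different encoding is needed here. We use redundancy in space, and we
settle the problem for the Moore neighborhood.

\subsection{Prediction problems}

A \emph{neighborhood} is a finite set $\NN\subset\ZZ^2\setminus\{0\}$
that satisfies $\NN=-\NN$ and generates $\ZZ^2$. Cells $z,z'$ are
adjacent if $z-z'\in\NN$, and the resulting graph is the \emph{lattice}
of $\NN$. The Moore neighborhood is $\{-1,0,1\}^2\setminus\{0\}$.

A configuration assigns a nonnegative integer \emph{height} to each
cell of an $n\times n$ grid. It is \emph{stable} if all heights are
below $|\NN|$. A cell of height at least $|\NN|$ may topple, and grains
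sent outside the grid are lost. The process stops after polynomially
many topplings, and the number of times each cell topples is
independent of the order~\cite{dhar,fp}.

\begin{problem}{$\NN$-Sandpile Prediction}
\textbf{Input:} A stable configuration, given explicitly, and two cells
$z_0,z_1$.

\medskip
\textbf{Question:} Does $z_1$ topple after one grain is added at $z_0$?
\end{problem}

A stable configuration is \emph{recurrent} if it can be reached from
every configuration by adding grains and stabilizing. These
configurations form the stationary regime of the model.

\begin{problem}{$\NN$-Sandpile Recurrence}
\textbf{Input:} A stable configuration, given explicitly.

\medskip
\textbf{Question:} Is it recurrent?
\end{problem}

Both problems are in $\PP$, the second by Dhar's burning test, which we
recall in Section~\ref{sec:recurrence}.

\subsection{Our results}

Completeness always refers to logspace many-one reductions.

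\begin{theorem}\label{thm:main}
\textsc{Sandpile Prediction} for the Moore neighborhood is
$\PP$-complete. This holds even when all heights lie in $\{0,5,7\}$ and
no cell topples twice.
\end{theorem}

The Moore lattice does support a weak form of crossing, which we call a
\emph{bridge}: one wire passes under another, but conducts only when
the upper wire is active. The proof has two parts.

In Section~\ref{sec:gadgets} we store a bit $x$ on $2\ell$ wires
carrying $x,\bar x,\dots,x,\bar x$. We show that bridges can apply to
such registers any fixed gate that does not increase Hamming distance,
while reducing $\ell$ by only a constant. Since the loss is additive,
polynomially long registers survive polynomially many gates.

These gates include the exchange of two bits, but not the duplication
of a bit. In Section~\ref{sec:proof} we show that duplication can be
dispensed with. For each gate of a given circuit we find a list of
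auxiliary bits, and a layer of admissible gates that returns this list
unchanged together with one more copy of the value of the gate.

The lattice is used only to build a bridge, and this is possible
whenever it is not planar.

\begin{theorem}\label{thm:lattices}
\textsc{$\NN$-Sandpile Prediction} is $\PP$-complete for every
neighborhood $\NN$ that is not, up to a change of basis of $\ZZ^2$, the
neighborhood of the square lattice or of the triangular lattice. In
particular, it is $\PP$-complete whenever the lattice is non-planar.
\end{theorem}

A change of background gives hardness of recurrence.

\begin{corollary}\label{cor:recurrence}
\textsc{Sandpile Recurrence} for the Moore neighborhood is
$\PP$-complete.
\end{corollary}

We do not decide the complexity of the two planar lattices, one of
which is the von Neumann case.

\subsection{Related work}

\paragraph{Sandpile prediction.}
Earlier hardness results for two-dimensional sandpiles construct a
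crossover in a modified model. Gajardo and Goles~\cite{gg} do so for a
neighborhood of radius two, and Nguyen and Perrot~\cite{np} for
sufficiently large dilations of general shapes. Concha-Vega, Goles,
Montealegre and Perrot~\cite{cgmp} determine which subsets of the Moore
neighborhood admit a crossover. Concha-Vega, Loubi\`ere and
Perrot~\cite{clp} study weighted and non-uniform grids, and exhibit a
crossover for a weighted Moore neighborhood.

\paragraph{Timing.}
A second line of work makes time part of the question or of the rule.
Concha-Vega and Perrot~\cite{cp} prove that asking for a toppling at a
prescribed step is $\PP$-complete for several subsets of the Moore
neighborhood. Modanese and Worsch~\cite{mw} embed circuits in fungal
automata, which alternate horizontal and vertical topplings. The
majority construction of~\cite{mr} is also temporal. Our reduction uses
the unmodified rule and has no timing constraints.

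\paragraph{Circuits without fan-out.}
Gates that do not increase Hamming distance were studied by Mayr and
Subramanian~\cite{ms} and by Feder~\cite{feder}; comparator gates are
the best known example. The catalytic use of wires in such circuits is
due to Robere and Zuiddam~\cite{rz}. Our catalyst is obtained from an
identity in the style of Sherali and Adams~\cite{sa}. The idea of
letting random fingerprints turn local consistency into global
correctness comes from the no-signaling proofs of Kalai, Raz and
Rothblum~\cite{krr}. We also use noisy binary search~\cite{frpu},
applied to the first difference of two strings as in
Nisan~\cite{nisan}, and small-bias sample spaces~\cite{nn,aghp}. We
prove the versions that we need.

\section{The gadgets}\label{sec:gadgets}

We first reduce the sandpile to an activation process on planar
diagrams. All later gadgets are diagrams, and can be checked without
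counting grains.

\subsection{Junctions and bridges}\label{sec:bridges}

A \emph{diagram} is a rectangular array of square tiles. A tile uses
some of its four sides, which we call \emph{ports}, and adjacent tiles
agree on whether their common side is used. There are two kinds of
tiles.
\begin{itemize}
\item A \emph{junction} uses any set of sides. If one of its ports is
active, all of them become active.
\item A \emph{bridge} uses all four sides. Its \emph{upper strand} joins
two opposite ports, and its \emph{lower strand} joins the other two.
Activity crosses the upper strand in either direction. It crosses the
lower strand, in either direction, only if the upper strand is active.
\end{itemize}
Given some initially active ports, the active ports are the least set
that contains them and is closed under these rules. In particular, the
lower strand of a bridge never activates the upper one.

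\begin{lemma}\label{lem:tiles}
Given a diagram with a source port on its top boundary and a target
port on its bottom boundary, one can compute in logarithmic space a
Moore configuration with heights in $\{0,5,7\}$ and cells $z_0,z_1$
with the following property. After a grain is added at $z_0$, no cell
topples twice, and $z_1$ topples if and only if the source activates
the target.
\end{lemma}

\begin{proof}
Rotate the diagram by $45^\circ$, and represent tile $(i,j)$ by a
$4\times4$ block translated by $(4i+4j,\,4i-4j)$. The blocks are black
squares of a checkerboard and touch only at their corner cells, which
play the role of ports. We use the patterns
\[
\begin{array}{|cccc|}\hline
*&0&0&*\\ 0&7&7&0\\ 0&7&7&0\\ {*}&0&0&*\\ \hline
\end{array}
\quad\text{(junction)}
\qquad\qquad
\begin{array}{|cccc|}\hline
7&0&0&7\\ 0&5&7&0\\ 0&7&5&0\\ 7&0&0&7\\ \hline
\end{array}
\quad\text{(bridge)}
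\]
where $*$ is $7$ at a used port and $0$ otherwise. The lower strand of
the bridge is the diagonal containing the two cells of height $5$; the
other orientation is obtained by reflection. All remaining cells,
including a margin, have height $0$. The cells $z_0,z_1$ are the
corners representing the source and the target.

No cell of height $0$ topples and no cell topples twice. Indeed,
consider a first violation. Each cell of height $0$, and also $z_0$,
has a neighbor of height $0$, so it has received at most $7$ grains
from topplings. Every other cell has received at most $8$. Thus a cell
of height $0$ has held fewer than $8$ grains in total, and any other
cell fewer than $16$, a contradiction.

A cell of height $7$ topples as soon as one neighbor does, so junctions
behave as required. A cell of height $5$ needs three grains. Its
nonzero neighbors are its own corner, the other cell of height $5$, and
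the two central cells of the upper strand. Hence it cannot topple
before the upper strand does. Once the upper strand has toppled, both
cells have received two grains, and the lower strand is an ordinary
wire.
\end{proof}

We describe diagrams from top to bottom, as sequences of operations on
a row of strands: starting, ending or splitting a strand, and joining
or bridging two adjacent strands. An operation on a row of $w$ strands
can be drawn with $O(w^2)$ tiles, shifting the other strands one at a
time. Such a description therefore yields the array of tiles in
logarithmic space.

\subsection{Diodes and rails}

To make a \emph{diode}, split a strand and let the two branches meet at
a bridge. End the upper branch there and continue the lower one.
Activity passes forward, since it activates both branches. It cannot
pass backward, since the bridge is then closed.

A \emph{box} is a diagram with inputs at the top and outputs at the
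bottom, each guarded by a diode pointing down. Boxes can be stacked or
placed side by side, and the functions they compute then compose in the
usual way.

Fix a finite set $V$ of \emph{states}. A \emph{rail} labeled
$P\subseteq V$ is a strand that is active exactly when the current
state $v$ lies in $P$. A row of rails is thus a word of subsets of $V$.
We write $u\to u'$ if one box turns the row $u$ into the row $u'$ for
every $v\in V$.

We may delete a rail, duplicate it, insert an inactive rail
$\emptyset$, or replace two adjacent rails by their union. We also have
the two moves
\[
    P\;Q\ \to\ Q\;(P\cap Q),
    \qquad\qquad
    P\;Q\ \to\ Q\;(P\cup Q),
\]
and their mirror images. We say that $P$ \emph{passes under $Q$ with
$\cap$} or \emph{with $\cup$}. The first move is a bridge with upper
strand $Q$. For the second, duplicate $Q$ and join one copy to $P$.
Then send the other copy through a bridge whose upper strand is
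$P\cup Q$; it arrives unchanged. Deleting $Q$ after the first move
replaces two adjacent rails by their intersection.

\subsection{Bundles and controls}

For disjoint nonempty sets $S,T\subseteq V$, the \emph{bundle} of
length $\ell$ is the row
\[
    \bun{S}{T}_\ell=(S\;T)^\ell .
\]
Each factor $S\;T$ is a \emph{period}. A single rail can be carried
across a bundle at the cost of a few periods.

\begin{lemma}\label{lem:transport}
For every $K\subseteq V$ and $\ell\geq3$:
\begin{enumerate}
\item $K\,\bun{S}{T}_\ell\to\bun{S}{T}_{\ell-1}\,(K\cap S)$. The same
holds with $K\cap T$, and for a rail moving from right to left.
\item $K\;K\;(S\cup T)\;\bigl(K\setminus(S\cup T)\bigr)\,
\bun{S}{T}_\ell\to\bun{S}{T}_{\ell-2}\,K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Pass $K$ under the first $\ell-1$ periods, with $\cap$ under $S$
and with $\cup$ under $T$. When $v\in S$, its value does not change.
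Delete the last rail $T$ and intersect with the last rail $S$. The
other cases are symmetric.

(2) Put $K'=K\setminus(S\cup T)$. Pass the whole bundle under $K'$ with
$\cup$, so that $K'$ reaches the right side. Pass it next under
$S\cup T$ with $\cap$, which restores its labels, and delete the rail
$S\cup T$. By (1), the two copies of $K$ reach the right side as
$K\cap S$ and $K\cap T$. Take the union of these three rails.
\end{proof}

Let $u,u'$ be sequences of bundles, and write $u_\ell$ for the row in
which all bundles of $u$ have length $\ell$. We write $u\Rightarrow u'$
if there are a word $\Sigma$ and a constant $\gamma$, both independent
of $\ell$, such that
\[
    \Sigma\;u_\ell\ \to\ u'_{\ell-\gamma}
    \qquad\text{for all }\ell>\gamma,
\]
by boxes that can be built in space $O(\log\ell)$. The rails of
$\Sigma$ are called \emph{controls}.

By Lemma~\ref{lem:transport}(2), a fixed number of controls can be
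delivered between any two bundles, or at the right end, by enlarging
$\Sigma$ and $\gamma$. Lengths can be equalized by deleting periods.
Consequently $\Rightarrow$ is transitive and can be applied to any
consecutive part of a sequence of bundles. Deleting the first and last
rails gives the \emph{reversal} $\bun{S}{T}\Rightarrow\bun{T}{S}$.

\subsection{Splitting and joining bundles}

So far activity has only moved downward. The next two gadgets also let
it move upward. A \emph{bus} is a strand with no diode in its interior
that is the upper strand of every bridge it meets. Rails pass under it
with $\cap$, through diodes placed on the lower strand only. A bus is
active along its whole length if one of the diodes feeding it is
active, and is inactive otherwise. A signal that enters a bus at the
bottom therefore opens all the bridges above.

\begin{lemma}\label{lem:split}
For pairwise disjoint nonempty sets $A,B,C\subseteq V$,
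\[
    \bun{A}{B\cup C}\Rightarrow\bun{A}{C}\bun{A}{B},
    \qquad\qquad
    \bun{A}{B}\bun{A}{C}\Rightarrow\bun{A}{B\cup C}.
\]
\end{lemma}

\begin{proof}
\emph{Splitting.} Start from
$B\,\bun{A}{B\cup C}_\ell\,C\,(A\cup B)$.
\begin{enumerate}
\item Pass the control $B$ under each rail $A$ with $\cup$ and under
each rail $B\cup C$ with $\cap$. After each period its label is again
$B$; leave a copy there. Duplicate each rail $A$. The bundle has become
$\bigl(A\;A\;(B\cup C)\;B\bigr)^\ell$. Call the four rails of the
$i$-th group $p_i,w_i,w'_i,q_i$, and let each $p_i$ feed a bus, also
called $p_i$.
\item Bring the strands into the order
$w_1w'_1\cdots w_\ell w'_\ell\;p_1q_1\cdots p_\ell q_\ell$. In doing
so, $w_i$ and $w'_i$ pass under the buses with $\cap$ and under the
rails $q_j$ with $\cup$.
\item Move the control $C$ to the left across
$q_\ell,p_\ell,\dots,q_1,p_1$. Each $q_j$ passes under it with $\cup$.
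At $p_j$ the control splits: one branch feeds the bus through a diode,
and the other passes under the bus. The bus then leaves through a diode
as an ordinary rail.
\end{enumerate}
In step 3 the bus is active whenever the control is, so the control
keeps the label $C$. Hence every bus has label $A\cup C$ along its
whole length, including the part used in step 2.

If $v\in A\cup C$, then in step 2 all buses are active and all $q_j$
are inactive, so $w_i$ and $w'_i$ keep their values. Otherwise no bus
is active, and these rails end inactive because their last crossing is
under $p_1$. They therefore form $\bun{A}{C}_\ell$. The other $2\ell$
rails read $\bigl((A\cup C)\,(B\cup C)\bigr)^\ell$. Passing them under
the control $A\cup B$ with $\cap$ gives $\bun{A}{B}_\ell$. Finally,
delete the controls.

\medskip
\emph{Joining.} Start from $\bun{A}{B}_\ell\,\bun{A}{C}_\ell\,C$. Call
the rails of the $i$-th periods $p_i,q_i$ in the first bundle and
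$w_i,w'_i$ in the second. Again let each $p_i$ feed a bus.
\begin{enumerate}
\item Bring the strands into the order
$w_1p_1q_1w'_1\cdots w_\ell p_\ell q_\ell w'_\ell$, with the same
crossing rules as above. Thus $w_i$ passes under
$q_\ell,p_\ell,\dots,q_i,p_i$, in this order, while $w'_i$ passes only
under the $q_j,p_j$ with $j>i$.
\item Replace $q_i$ and $w'_i$ by their union $y_i$.
\item Move the control to the left. For $i=\ell,\dots,1$, it passes
under $y_i$ with $\cap$, feeds $p_i$ through a diode, and passes under
$w_i$ with $\cup$. The bus $p_i$ ends at the point where it is fed.
Delete the control at the end.
\end{enumerate}
The outputs are $w_1y_1\cdots w_\ell y_\ell$. We check the four cases.

If $v\in A$, all buses are active and all $q_j$ are inactive. Hence
$w_i$ is active and $y_i$ is not.

If $v\in B$, every $y_i$ is active. The control, the buses and the
outputs $w_i$ remain inactive, since none of them can be the first to
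be activated. Indeed, the control could be activated only by an output
$w_i$, this output requires $p_i$, and $p_i$ requires the control.

If $v\in C$, all $q_j$ are inactive, and so are all $w_i$. Suppose that
the control has activated the buses $p_j$ with $j>i$. Then $w'_i$ gets
through, so $y_i$ is active, and the control passes under $y_i$ and
activates $p_i$. By downward induction all $y_i$ are active.

In any other state nothing is active. The outputs thus form
$\bun{A}{B\cup C}_\ell$.
\end{proof}

A bundle is \emph{elementary} if both of its sets are singletons.

\begin{lemma}\label{lem:commute}
Two adjacent elementary bundles can be exchanged under $\Rightarrow$.
\end{lemma}

\begin{proof}
If they involve the same two states, reversals suffice. If they share
exactly one state, reversals bring them to the form
$\bun{A}{B}\bun{A}{C}$, and joining followed by splitting gives
$\bun{A}{C}\bun{A}{B}$. Otherwise they are $\bun{A}{B}\bun{C}{D}$ with
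four disjoint sets. Pass the second bundle under the first with $\cup$.
Its labels become $C\cup A\cup B$ and $D\cup A\cup B$, and passing it
under the control $C\cup D$ with $\cap$ restores them.
\end{proof}

\subsection{Nonexpansive gates}

The \emph{register} of length $\ell$ holding a bit $x$ is the row of
$2\ell$ strands with values $x,\bar x,\dots,x,\bar x$. A \emph{gate} is
a map $g\colon V\to\{0,1\}^s$ defined on a set $V\subseteq\{0,1\}^r$.
It is \emph{nonexpansive} if, in Hamming distance,
\[
    \operatorname{dist}\bigl(g(v),g(v')\bigr)
    \le\operatorname{dist}(v,v')
    \qquad\text{for all }v,v'\in V.
\]

\begin{proposition}\label{prop:gates}
Let $g$ be a nonexpansive gate with $r\geq1$, none of whose input or
output coordinates is constant on $V$. There is a constant $\gamma$
such that, for every $\ell>\gamma$, one can build in space
$O(\log\ell)$ a box that turns $r$ registers of length $\ell$ holding
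any $v\in V$ into $s$ registers of length $\ell-\gamma$ holding $g(v)$.
\end{proposition}

\begin{proof}
Take $V$ as the set of states. The $i$-th input register is
$\bun{X_i}{V\setminus X_i}$ with $X_i=\{v:v_i=1\}$. The $j$-th output
register must be $\bun{Y_j}{V\setminus Y_j}$ with
$Y_j=\{v:g(v)_j=1\}$.

By splitting and reversal, the $i$-th input becomes one elementary
bundle for each pair of states that differ in coordinate $i$. In total
we obtain $\operatorname{dist}(v,v')$ bundles for the pair $\{v,v'\}$.
Conversely, the $j$-th output can be assembled by joining and reversal
from one elementary bundle for each pair whose images differ in
coordinate $j$. In total this requires
$\operatorname{dist}(g(v),g(v'))$ bundles for $\{v,v'\}$, which is no
more than we have. Delete the surplus and reorder the rest by
Lemma~\ref{lem:commute}. The number of steps depends only on $g$, so
the inputs and outputs are related by $\Rightarrow$.

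It remains to produce the fixed word $\Sigma$ of controls. The union of
the last two input rails has label $V$, and can be duplicated. Given
$v\in V$, send one copy to the left across all input registers by
Lemma~\ref{lem:transport}(1), intersecting it with $X_i$ if $v_i=1$ and
with $V\setminus X_i$ otherwise. It arrives with label $\{v\}$. Each
control is a union of such rails, or is $\emptyset$. This uses a number
of periods that depends only on $g$.
\end{proof}

In particular, the box for $(x,y)\mapsto(y,x)$ exchanges two registers.
It is not a crossover gate in the sense of~\cite{gg}: its outputs are
shorter than its inputs, so it cannot be fed from a single wire per
bit.

\section{Proof of the main result}\label{sec:proof}

We use freely that a fixed number of logspace computations can be
composed~\cite{ghr}. We write $\one[E]$ for the indicator of a
condition $E$.

\subsection{Circuit value problems}

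A \emph{monotone circuit} is a sequence $g_1,\dots,g_m$ in which each
$g_t$ is a constant, or the AND or OR of two earlier gates. Let
$\beta_t$ be the value of $g_t$, and let
$\beta=(\beta_1,\dots,\beta_m)$.

\begin{theorem}[\cite{goldschlager}]\label{thm:mcvp}
Deciding whether $\beta_m=1$ is $\PP$-complete.
\end{theorem}

Let $\Phi$ be the gate defined by
\[
    \Phi(a,\,b,\,c,\,a\vee b\vee c)=(a\vee b,\ a\vee c,\ b\vee c)
    \qquad\text{when at most one of $a,b,c$ is $1$}.
\]
It is a bijection from $\{0000,1001,0101,0011\}$ to
$\{000,110,101,011\}$. In each of these sets all pairwise distances
equal $2$, so both $\Phi$ and $\Phi^{-1}$ are nonexpansive.

\begin{definition}
A \emph{copy-free circuit} is an acyclic circuit without input
variables, built from constants, identity, NOT, binary AND, OR and XOR,
$\Phi$, $\Phi^{-1}$, and a gate that discards its input. Each wire
enters at most one gate. The circuit is \emph{legal} if, when it is
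evaluated, every gate receives a value in its domain.
\end{definition}

\begin{theorem}\label{thm:copyfree}
Every monotone circuit can be transformed in logarithmic space into a
legal copy-free circuit with an output wire of value $\beta_m$.
\end{theorem}

The next three subsections prove this theorem. The starting point is
that a circuit has only one evaluation. If $d\in\FF_2^m$ is the
difference of two evaluations, then $d=0$, because the first nonzero
coordinate would be a gate whose output differs while its inputs agree.
We turn this observation into an algebraic identity with small
coefficients, and then turn the identity into a layer of gates that
produces copies.

Assume that $m$ is larger than a suitable constant, and set
\[
    h=\lceil\log_2\log_2m\rceil+5,\qquad
    b=2^{\lfloor h/2\rfloor},\qquad
    L=\lceil\log_bm\rceil,\qquad
    \varepsilon=2^{1-h}.
\]
Then
\begin{equation}\label{eq:parameters}
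    2L\varepsilon\le\tfrac14,\qquad hL=O(\log m),\qquad bh=O(\log m).
\end{equation}
In Sections~\ref{sec:search} and~\ref{sec:certificate} we append
constant gates so that $m=b^L$. This multiplies $m$ by at most $b$ and
preserves~\eqref{eq:parameters}.

\subsection{Searching for the first difference}\label{sec:search}

A \emph{parity decision tree} adaptively queries $\FF_2$-linear forms
of its input.

\begin{lemma}\label{lem:search}
There is a set $\Omega$ of size $2^{O(h)}$ and, for each $s\in\Omega$,
a linear map $H_s\colon(\FF_2^h)^b\to\FF_2^h$ and a parity decision
tree $T_s\colon(\FF_2^h)^b\to\{1,\dots,b\}$ of depth $O(h)$, such that
for every nonzero $y=(y_1,\dots,y_b)$,
\[
    \Pr_s[H_s(y)=0]\le\varepsilon,
    \qquad
    \Pr_s\bigl[T_s(y)\ne\min\{c:y_c\ne0\}\bigr]\le\varepsilon .
\]
These objects can be constructed in space $O(\log m)$.
\end{lemma}

\begin{proof}
We first allow a uniformly random string $\omega$ of $M=32bh^2$ bits.
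The map $H$ consists of $h$ random parities, and vanishes on $y$ with
probability $2^{-h}$.

To \emph{test} a prefix $y_1,\dots,y_a$, query eight fresh random
parities of it, and call the test positive if one of them is $1$. A
zero prefix is never positive, and a nonzero prefix is missed with
probability $2^{-8}$. The tree $T$ walks for $2h$ rounds on the binary
tree of dyadic intervals in $\{1,\dots,b\}$, starting at the root. At
an interval $(a,c]$ it tests the prefix of length $a$, and moves to the
parent if the test is positive. Otherwise it stays put if $(a,c]$ is a
leaf. If it is not a leaf, it tests the prefix of length $(a+c)/2$, and
moves to the left child if the test is positive and to the right child
if not. At the end it outputs $c$.

Let $f=\min\{c:y_c\neq0\}$. The current interval always satisfies
$f\le c$, and the leaf $f$ is never left. At any other node the walk
moves one step closer to that leaf, except with conditional probability
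at most $2^{-8}$, in which case its distance grows by at most one. The
initial distance is at most $h/2$. Failure thus requires more than
$3h/4$ bad rounds, and has probability at most
$2^{2h}2^{-6h}\le2^{-h}$.

For fixed $y$, each of the at most $32h$ answers is a linear form in
$\omega$. So each failure event is a disjoint union of at most
$2^{32h}$ affine subspaces. Following~\cite{aghp}, let
$e=33h+\lceil\log_2M\rceil$ and $\Omega=\FF_{2^e}^2$, and for
$s=(\xi,\eta)$ put $\omega_j=\operatorname{Tr}(\xi\eta^j)$,
$0\le j<M$. A nonzero linear form in $\omega$ equals
$\operatorname{Tr}(\xi\,q(\eta))$ for a nonzero polynomial $q$ of
degree less than $M$, so its bias is at most $M/2^e\le2^{-33h}$. By
Fourier expansion, the probability of each affine subspace changes by
at most $2^{-33h}$. Each failure probability is therefore at most
$2\cdot2^{-h}=\varepsilon$.
\end{proof}

Regard $1,\dots,m$ as the leaves of the complete $b$-ary tree of height
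$L$. A \emph{seed} is a tuple
\[
    r=(\alpha_1,\dots,\alpha_L,s_L,\dots,s_1)\in\Omega^{2L}.
\]
By~\eqref{eq:parameters} there are polynomially many seeds. Given $r$
and $d\in\FF_2^m$, label leaf $i$ by $(d_i,0,\dots,0)\in\FF_2^h$. Label
each node of height $j$ by the image of its children's labels under
$H_{\alpha_j}$. Every bit of every label is a linear form in $d$.

Now descend from the root, choosing the child of a node of height $j$
by applying $T_{s_j}$ to the labels of its children. If the descent
ends at leaf $t$, put $\sigma_r(d)=t$ when $d_t=1$, and
$\sigma_r(d)=\infty$ otherwise. The function $\sigma_r$ is computed by
a parity decision tree of depth $O(hL)=O(\log m)$, and
$\sigma_r(0)=\infty$.

\subsection{A certificate of uniqueness}\label{sec:certificate}

A \emph{term} of width $\kappa$ is a function on $\FF_2^m$ of the form
\[
    \Theta(d)=\one\bigl[\rho_1(d)=e_1,\dots,\rho_\kappa(d)=e_\kappa\bigr],
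\]
where the $\rho_j$ are linear forms and
$e=(e_1,\dots,e_\kappa)\ne0$. The term is \emph{void} if, for some $t$,
its equations include $d_t=1$ as well as $d_i=0$ for every input $g_i$
of $g_t$. In arithmetic expressions, $d_i$ and $\rho(d)$ denote the
integers $0$ or $1$.

\begin{definition}
A \emph{certificate} for $f\colon\FF_2^m\to\mathbb{Q}$ is an identity
$f=\sum_\Theta c_\Theta\Theta$, valid for all $d\in\FF_2^m$, in which
$c_\Theta\ge0$ unless $\Theta$ is void. We write $f\succeq0$ if one can
list in logarithmic space a certificate with polynomially many terms,
each of width $O(\log m)$, whose coefficients are polynomially bounded
integers over a common polynomially bounded denominator.
\end{definition}

Call a function \emph{shallow} if it is computed by a parity decision
tree of depth $O(\log m)$. All trees below are constructible in
logarithmic space, and their values have the size required above. We
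use three rules.
\begin{enumerate}
\item[(R1)] If $f$ is shallow, $f\ge0$ and $f(0)=0$, then $f\succeq0$.
\item[(R2)] The relation $f\succeq0$ is preserved by sums and averages
of polynomially many functions, and by multiplication by a shallow
$\{0,1\}$-valued function.
\item[(R3)] If $f$ is shallow, or an average of polynomially many
shallow functions, then $f\cdot d_t\prod_i(1-d_i)\succeq0$, where $i$
ranges over the inputs of $g_t$.
\end{enumerate}
Each rule follows by expanding trees into their leaves. In (R1) we omit
the leaf containing $0$ and the leaves whose equations are
inconsistent. The latter are recognized by trying all linear
combinations of their $O(\log m)$ equations. In (R2), adding equations
to a void term leaves it void. In (R3), all terms are void.

Define functions of $d$ by
\[
    \pi_t=\Pr_r[\sigma_r(d)=t],\qquad
    \Pi_t=\sum_{t'<t}\pi_{t'},\qquad
    \pi=\Pi_{m+1}.
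\]
The next lemma certifies that if $d_i=1$, the search usually stops at
$i$ or earlier.

\begin{lemma}\label{lem:earlier}
For $1\le i<t\le m+1$, we have $\Pi_t-\frac34d_i\succeq0$.
\end{lemma}

\begin{proof}
Let $\nu_0=i,\nu_1,\dots,\nu_L$ be the ancestors of leaf $i$, and let
$\mu_L,\dots,\mu_0$ be the nodes of the descent, both indexed by
height. For $0\le j\le L$, put
\begin{align*}
F_j&=\one[\nu_0,\dots,\nu_j\text{ have nonzero labels}],\\
F_{L+j}&=F_L\cdot\one[\mu_{L-j}\text{ has a nonzero label and is not to
the right of }\nu_{L-j}].
\end{align*}
The two definitions of $F_L$ agree, $F_0=d_i$, and $F_k$ depends only
on $d$ and the first $k$ coordinates of $r$.

Fix $k<2L$ and these $k$ coordinates. Let $\overline F_{k+1}$ be the
average of $F_{k+1}$ over the next coordinate. We claim that
\begin{equation}\label{eq:step}
    \overline F_{k+1}-F_k+\varepsilon d_i\ \ge\ 0
    \qquad\text{for all }d .
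\end{equation}
We may assume $F_k=1$, and hence $d_i=1$. If $k<L$, a child of
$\nu_{k+1}$ has a nonzero label. By Lemma~\ref{lem:search}, so does
$\nu_{k+1}$ with probability at least $1-\varepsilon$. If $k=L+j$, the
node $\mu_{L-j}$ has a nonzero label, so by linearity one of its
children does. With probability at least $1-\varepsilon$ the descent
takes the first such child. This child is not to the right of
$\nu_{L-j-1}$: either $\mu_{L-j}$ is strictly to the left of
$\nu_{L-j}$, or the two coincide and $\nu_{L-j-1}$ is itself a child
with a nonzero label. This proves the claim.

The left side of~\eqref{eq:step} vanishes at $0$ and is shallow. To
evaluate it, make the $O(hL)$ queries that determine $F_k$ and, when
$k=L+j$, the node $\mu_{L-j}$. Then read the $bh$ label bits of the
children of one node, namely $\nu_{k+1}$ or $\mu_{L-j}$. These bits
determine $F_{k+1}$ for every value of the next coordinate. Thus (R1)
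applies. It also applies to $\one[\sigma_r<t]-F_{2L}$, because
$F_{2L}=1$ implies $\sigma_r\le i$.

Average these certificates over the seeds and add them. The sum
telescopes to $\Pi_t-(1-2L\varepsilon)d_i\succeq0$. Finally, add the
term $(\frac14-2L\varepsilon)d_i$, whose coefficient is nonnegative
by~\eqref{eq:parameters}.
\end{proof}

We now compare two independent searches. If the first stops at a gate,
an input of that gate also differs, so the second usually stops
earlier. By symmetry this can happen at most half of the time.

\begin{proposition}\label{prop:certificate}
For every $i$, we have $-d_i\succeq0$.
\end{proposition}

\begin{proof}
Fix $t$ and $r$, and put $S=\one[\sigma_r=t]$, so that $S=Sd_t$. If
$g_t$ has inputs $g_j,g_k$, then
\begin{align*}
S\bigl(\Pi_t-\tfrac34\bigr)
  ={}&Sd_j\bigl(\Pi_t-\tfrac34d_j\bigr)
   +S(1-d_j)d_k\bigl(\Pi_t-\tfrac34d_k\bigr)\\
   &+S\bigl(\Pi_t-\tfrac34\bigr)\,d_t(1-d_j)(1-d_k).
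\end{align*}
The first two summands have certificates by Lemma~\ref{lem:earlier} and
(R2), and the third by (R3). If $g_t$ is constant, (R3) applies
directly to $S(\Pi_t-\frac34)=S(\Pi_t-\frac34)d_t$. Averaging over $r$
and summing over $t$ gives
\begin{equation}\label{eq:usually}
    \sum_t\pi_t\Pi_t-\tfrac34\pi\ \succeq\ 0 .
\end{equation}
For independent seeds $r,r'$, the probability that $\sigma_r$ and
$\sigma_{r'}$ are finite and distinct is $2\sum_t\pi_t\Pi_t$. Hence, by
(R1) and (R2),
\begin{equation}\label{eq:symmetry}
    \pi-2\sum_t\pi_t\Pi_t
    =\Pr_{r,r'}\bigl[\sigma_r<\infty,\
      \sigma_{r'}\in\{\sigma_r,\infty\}\bigr]\ \succeq\ 0 .
\end{equation}
Four times~\eqref{eq:usually} plus twice~\eqref{eq:symmetry} is
$-\pi\succeq0$. Adding $\pi-\frac34d_i\succeq0$ from
Lemma~\ref{lem:earlier} and rescaling completes the proof.
\end{proof}

\subsection{Catalytic copying}

\begin{proposition}\label{prop:catalyst}
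Given a monotone circuit and an index $i$, one can compute in
logarithmic space Boolean formulas $C_1,\dots,C_k$ in the variables
$x_1,\dots,x_m$, and a layer of the gates allowed in copy-free
circuits, with the following property. On the inputs
$C_1(\beta),\dots,C_k(\beta)$ the layer is legal, and its outputs are
$C_1(\beta),\dots,C_k(\beta)$ together with $\beta_i$.
\end{proposition}

\begin{proof}
Clear denominators in Proposition~\ref{prop:certificate} and repeat
terms according to their coefficients. We obtain an identity
\begin{equation}\label{eq:identity}
    -W d_i=\sum_\Theta\pm\,\Theta(d),
\end{equation}
with $W$ a positive integer and polynomially many terms, in which only
void terms carry a minus sign. By repeating equations, we may assume
that all terms have the same width $\kappa=O(\log m)$.

\medskip
\emph{Names.} Let $\Theta$ have forms $\rho_1,\dots,\rho_\kappa$ and
right side $e$. If $\Theta$ is not void, put $V_\Theta=\FF_2^\kappa$.
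If it is void because of gate $g_t$, let $V_\Theta$ consist of the
vectors whose coordinates corresponding to $g_t$ and its inputs obey
that gate. In both cases
$v_\Theta=(\rho_1(\beta),\dots,\rho_\kappa(\beta))$ lies in $V_\Theta$.
In the void case,
\begin{equation}\label{eq:void}
    v+v'\neq e\qquad\text{for all }v,v'\in V_\Theta,
\end{equation}
since two vectors that obey a gate and agree on its inputs also agree
on its output.

We use two kinds of formal \emph{names}, each with a Boolean
\emph{value}. For a linear form $\rho$, the name $[\rho]$ has value
$\rho(\beta)$. For $A\subseteq V_\Theta$, the name $[A]_\Theta$ has
value $\one[v_\Theta\in A]$. Each value is given by a formula of
polynomial size in $\beta$: a parity in the first case, and a
disjunction of at most $2^\kappa$ conjunctions of parities and their
negations in the second.

A \emph{reaction} is a gate with names attached to its inputs and
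outputs, such that the values of the input names lie in its domain and
are mapped to the values of the output names. Its \emph{cost} is the
formal sum of its input names minus that of its output names. We will
find polynomially many reactions with total cost $-2^\kappa W[x_i]$.

\medskip
\emph{Reactions for one term.} Fix $\Theta$ and drop the subscript. For
$\lambda\in\FF_2^\kappa$, put $\rho_\lambda=\sum_j\lambda_j\rho_j$ and
$A_\lambda=\{v\in V:\lambda\cdot v=1\}$. Each relation below is
realized by a reaction in each direction:
\begin{align*}
[A_\lambda]&\equiv[\rho_\lambda]&&\text{(identity)},\\
[A]&\equiv[V\setminus A]&&\text{(NOT)},\\
[V]\equiv0,\quad[\emptyset]&\equiv0,\quad[\mathbf 0]\equiv0
   &&\text{(discard, constant)},\\
[A]+[B]+[C]+[A\cup B\cup C]&\equiv[A\cup B]+[A\cup C]+[B\cup C]
   &&(\Phi,\ \Phi^{-1}).
\end{align*}
Here $\mathbf 0$ is the zero form, and $A,B,C$ are disjoint in the last
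line. We extend $\equiv$ additively to formal integer combinations of
names. Thus $u\equiv u'$ means that both $u-u'$ and $u'-u$ are total
costs of lists of reactions.

For disjoint $A,B$, put $\tau(A,B)=[A]+[B]-[A\cup B]$. This is the cost
of an OR reaction. The last relation above says precisely that
\[
    \tau(A\cup B,C)\equiv\tau(A,C)+\tau(B,C).
\]
Applying it at most $|V|^2$ times, we obtain
\begin{equation}\label{eq:cut}
    2[A]\equiv\tau(A,V\setminus A)
    \equiv\sum_{v\in A,\ v'\in V\setminus A}\tau(\{v\},\{v'\}).
\end{equation}
If $A$ is $\emptyset$ or $V$, all three expressions are equivalent
to $0$.

Let $c_\lambda=-(-1)^{\lambda\cdot e}$. Since $e\ne0$, orthogonality of
characters gives
\begin{equation}\label{eq:fourier}
    \sum_\lambda c_\lambda\,\one[\lambda\cdot z=1]
    =2^{\kappa-1}\,\one[z=e]
    \qquad\text{for all }z\in\FF_2^\kappa .
\end{equation}
Put $u_\Theta=\sum_\lambda c_\lambda[\rho_\lambda]$. The set
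$A_\lambda$ separates $v$ from $v'$ exactly when
$\lambda\cdot(v+v')=1$. So~\eqref{eq:cut} and~\eqref{eq:fourier} give
\[
    2u_\Theta\equiv2^{\kappa-1}
    \sum_{\{v,v'\}\subseteq V,\ v+v'=e}\tau(\{v\},\{v'\}).
\]
Hence $2u_\Theta$ is the total cost of polynomially many reactions. If
$\Theta$ is void, the sum is empty by~\eqref{eq:void}, and the same
holds for $-2u_\Theta$.

\medskip
\emph{Adding the terms.} By~\eqref{eq:fourier},
$\sum_\lambda c_\lambda\rho_\lambda(d)=2^{\kappa-1}\Theta(d)$. The
nonzero linear forms, viewed as $\{0,1\}$-valued functions, are
linearly independent over $\mathbb{Q}$. Therefore~\eqref{eq:identity}
implies the formal equality
\[
    \sum_\Theta\pm\,2u_\Theta=-2^\kappa W[x_i],
\]
up to a polynomially bounded multiple of $[\mathbf 0]$, which further
reactions remove.

Place all these reactions side by side in one layer. The multiset of
output names is the multiset of input names plus $2^\kappa W$ copies of
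$[x_i]$. Match the $j$-th occurrence of each input name with its $j$-th
occurrence as an output, keep one extra copy of $[x_i]$, and discard
the others. The formulas $C_1,\dots,C_k$ are those of the input names,
with the known values substituted for the appended constant gates.

Every list used here is enumerated by a bounded number of
$O(\log m)$-bit counters. Equality of names is tested by comparing
coefficients or by running through $V_\Theta$, and the values of the
names are never computed. The construction thus takes logarithmic
space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:copyfree}]
For each $t$, apply Proposition~\ref{prop:catalyst} to the circuit
$g_1,\dots,g_t$ and the index $t$. In the resulting formulas, replace
$x_t$ by the constant or expression that defines $g_t$. The formulas
now involve only $x_1,\dots,x_{t-1}$. They have at most $Q$ leaves in
total, where $Q$ is a fixed polynomial in $m$ that does not depend
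on $t$.

The copy-free circuit has $m$ stages, and stage $t$ produces $mQ$ wires
of value $\beta_t$. It first evaluates its formulas, using a separate
wire from an earlier stage for each variable leaf. It then applies its
layer $mQ$ times in succession, obtaining one copy of $\beta_t$ each
time. Each later stage consumes at most $Q$ of these copies, so there
are enough, and one copy of $\beta_m$ serves as the output. By
induction on $t$, all gates are legal and all values are as claimed.
The wiring is computed by counting.
\end{proof}

\subsection{Embedding in the sandpile}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a monotone circuit, construct the copy-free circuit of
Theorem~\ref{thm:copyfree}. Arrange its wires in a row, with all
constants at the start. Process the other gates in topological order.
For each one, move its inputs to the right end by adjacent exchanges,
and apply it there. The row remains sorted by time of creation, so
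positions are obtained by counting. This gives a sequence of $Z$
operations on adjacent wires, where $Z$ is polynomial in $m$.

Each operation is a deletion or one of finitely many gates covered by
Proposition~\ref{prop:gates}. Let $\gamma$ be the largest of their
constants. Represent each initial constant by a register of length
$\gamma Z+1$, whose active rails are all connected to one source port
and whose inactive rails are not connected to anything above. Stack the
boxes of the $Z$ operations. After each of them, delete periods so that
every register has lost exactly $\gamma$.

The circuit is legal, so each box receives a value in the domain of its
gate. At the end, the output register has length $1$ and holds
$\beta_m$. Take its first rail as the target port. The diagram has
polynomial size and is built in logarithmic space, and its source
activates its target if and only if $\beta_m=1$. Lemma~\ref{lem:tiles}
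and Theorem~\ref{thm:mcvp} complete the proof.
\end{proof}

\section{Extensions}

The proof shows that it is $\PP$-hard to decide whether the source of a
diagram activates its target. We now use this fact in two further
settings.

\subsection{Non-planar lattices}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
Suppose first that $|\det(a,b)|\le1$ for all $a,b\in\NN$. Some
$a,b\in\NN$ form a basis of $\ZZ^2$, and in this basis every element of
$\NN$ has coordinates in $\{-1,0,1\}$. The vectors $a+b$ and $a-b$
cannot both belong to $\NN$. So the lattice is square or triangular,
and in both cases it is planar.

Otherwise choose $a,b\in\NN$ with $|\det(a,b)|\geq2$, each of them
longest among the elements of $\NN$ on its line. Since $\NN$ generates
$\ZZ^2$, there is $p\in\NN\setminus(\ZZ a+\ZZ b)$. The two
\emph{tracks} $\ZZ a$ and $p+\ZZ b$ are disjoint induced paths. We use
them to replace the blocks of Lemma~\ref{lem:tiles}.

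Fix a finite connected set $J$ containing $0$ and $p$, and a large even
integer $M$. A tile uses the track cells $ka$ and $p+kb$ with
$-M/2\le k<M/2$, and tile $(i,j)$ is translated by $M(ia+jb)$. For
large $M$, different tiles are adjacent only at consecutive cells of a
track, and all contacts between the two tracks, or with $J$, are far
from the ports. Put $\theta=|\NN|$.

In a junction, give height $\theta-1$ to $J$ and to the half-tracks
leading from $0$ or $p$ to the used ports. These cells form a connected
set, so all of them topple if one does.

In a bridge whose upper strand has direction $a$, let $U$ consist of
the cells $ka$ of the tile and the cell $b$. This set is connected, and
we give it height $\theta-1$. Give each cell $z$ of the other track
height $\theta-1-k(z)$, where $k(z)$ is its number of neighbors in $U$.
This height is positive because $z$ also has two neighbors on its
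track. Call $z$ a \emph{contact} if $k(z)\ge1$. Both $p$ and $p+b$ are
contacts. The other orientation is symmetric, with $p+a$ as the extra
cell.

All remaining cells, including a margin, have height $0$. As long as no
cell has toppled twice, such a cell can topple only after all its
neighbors have. The source cell has a neighbor that never topples,
because the next two cells of its track have height $0$ and neither can
topple first. Counting grains as in Lemma~\ref{lem:tiles} now shows
that no cell topples twice. Cells of height $0$ therefore influence no
other toppling.

It remains to check the bridge. Suppose that no cell of $U$ has
toppled. A contact needs at least two grains, so the first contact to
topple needs both of its track neighbors. One of them is another
contact, or lies between this contact and the next one, where no
toppling can have occurred. Hence no contact topples, the lower strand
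is blocked, and $U$ can be activated only through its ports. Once a
cell of $U$ topples, all of $U$ does. Each cell of the lower strand
then needs just one more grain, and that strand conducts in both
directions.
\end{proof}

\subsection{Recurrence}\label{sec:recurrence}

We use Dhar's burning test~\cite{dhar} for the Moore neighborhood. Give
a cell of height $c$ the \emph{threshold} $8-c$, and let it burn when
at least that many of its neighbors are burnt or lie outside the grid.
A stable configuration is recurrent if and only if every cell
eventually burns.

\begin{proof}[Proof of Corollary~\ref{cor:recurrence}]
Take the configuration of Lemma~\ref{lem:tiles}. Extend the source and
target ports outward, in opposite directions, by straight diagonal
wires of height $7$, which we call \emph{leads}. Enclose the
construction in a square whose border meets the two leads away from its
corners and from each other. Modify the thresholds as follows.
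\begin{itemize}
\item Every interior cell of height $0$ receives threshold $4$. Call
these cells \emph{background}.
\item The border cell of the source lead receives threshold $3$, so it
burns at once.
\item Every other border cell receives a threshold equal to one plus
the number of its neighbors that are outside the grid or on the source
lead. This threshold is at most $6$.
\end{itemize}
By inspection of the blocks, a background cell has at most three
neighbors among the wire cells. So, until an interior cell of the
target lead burns, no background cell burns and no other border cell
burns. Up to that moment the fire follows the activation of the
diagram. If the target is not activated, the configuration is therefore
not recurrent.

If the target is activated, the fire follows the target lead to the
border. Each remaining border cell needs only one more burnt neighbor,
so the whole border burns. Now visit the interior cells row by row,
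from left to right. Each has four burnt neighbors, three above it and
one to its left, and its threshold is at most $4$. Hence every cell
burns, and the configuration is recurrent.
\end{proof}

\section{Discussion}

The Moore sandpile has no crossover gate, and its prediction problem is
$\PP$-complete. An impossibility theorem for crossovers thus limits one
encoding of information, and does not by itself make a dynamics easy to
predict. The polynomial in our reduction has very large degree, and we
have made no attempt to reduce it.

\paragraph{The planar lattices.}
A bridge requires two disjoint lattice paths that cross, and these do
not exist in the square or triangular lattice.
Theorem~\ref{thm:lattices} therefore covers every lattice on which our
bridge can be built. The von Neumann problem calls for a different
argument.

\paragraph{Directed neighborhoods.}
The buses of Lemma~\ref{lem:split} carry activity against the direction
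of the computation. If an asymmetric neighborhood lies in an open
half-plane, no such feedback is available. It would be interesting to
know whether prediction can be $\PP$-complete for such a neighborhood
when it has no crossover. The subsets of the Moore neighborhood
classified in~\cite{cgmp} provide natural test cases.

\paragraph{Other threshold dynamics.}
Our hardness proof needs only junctions, bridges, and wires that
conduct in both directions. This gives a criterion that can be tried on
other monotone dynamics for which crossovers are unknown or impossible,
such as freezing majority rules on non-planar neighborhoods.

\paragraph{Comparator circuits.}
Theorem~\ref{thm:copyfree} relies on a partially defined gate. The
point $0001$ is adjacent to all four points in the domain of $\Phi$,
whereas no point of $\{0,1\}^3$ is within distance one of all four
images. So $\Phi$ has no nonexpansive extension to $\{0,1\}^4$, and the
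theorem does not imply that comparator circuit evaluation is
$\PP$-complete.

\begin{thebibliography}{99}

\bibitem{aghp}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures \& Algorithms} 3 (1992), 289--304.

\bibitem{btw}
P.~Bak, C.~Tang, and K.~Wiesenfeld.
Self-organized criticality: an explanation of the $1/f$ noise.
\emph{Physical Review Letters} 59 (1987), 381--384.

\bibitem{cgmp}
P.~Concha-Vega, E.~Goles, P.~Montealegre, and K.~Perrot.
Sandpiles prediction and crossover on $\ZZ^2$ within Moore
neighborhood. \emph{Natural Computing}, 2025.

\bibitem{clp}
P.~Concha-Vega, A.~Loubi\`ere, and K.~Perrot.
Non-uniform and weighted crossing gates in two-dimensional sandpiles.
arXiv:2606.26943, 2026.

\bibitem{cp}
P.~Concha-Vega and K.~Perrot.
Timed prediction problem for sandpile models. arXiv:2506.21084, 2025.

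\bibitem{dk}
A.~L. Delcher and S.~R. Kosaraju.
An NC algorithm for evaluating monotone planar circuits.
\emph{SIAM Journal on Computing} 24 (1995), 369--375.

\bibitem{dhar}
D.~Dhar.
Self-organized critical state of sandpile automaton models.
\emph{Physical Review Letters} 64 (1990), 1613--1616.

\bibitem{feder}
T.~Feder.
\emph{Stable Networks and Product Graphs}.
Memoirs of the American Mathematical Society, 1995.

\bibitem{frpu}
U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal.
Computing with noisy information.
\emph{SIAM Journal on Computing} 23 (1994), 1001--1018.

\bibitem{fp}
E.~Formenti and K.~Perrot.
How hard is it to predict sandpiles on lattices? A survey.
\emph{Fundamenta Informaticae} 171 (2020), 189--219.

\bibitem{gg}
A.~Gajardo and E.~Goles.
Crossing information in two-dimensional sandpiles.
\emph{Theoretical Computer Science} 369 (2006), 463--469.

\bibitem{goldschlager}
L.~M. Goldschlager.
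The monotone and planar circuit value problems are log space complete
for P. \emph{SIGACT News} 9(2) (1977), 25--29.

\bibitem{ghr}
R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo.
\emph{Limits to Parallel Computation: P-Completeness Theory}.
Oxford University Press, 1995.

\bibitem{krr}
Y.~T. Kalai, R.~Raz, and R.~D. Rothblum.
How to delegate computations: the power of no-signaling proofs.
In \emph{Proceedings of STOC}, 2014, 485--494.

\bibitem{ms}
E.~W. Mayr and A.~Subramanian.
The complexity of circuit value and network stability.
\emph{Journal of Computer and System Sciences} 44 (1992), 302--323.

\bibitem{mw}
A.~Modanese and T.~Worsch.
Embedding arbitrary Boolean circuits into fungal automata.
\emph{Algorithmica}, 2024.

\bibitem{mr}
P.~Montealegre and M.~R\'ios-Wilson.
The two-dimensional majority rule is P-complete.
arXiv:2610.04311, 2026.

\bibitem{mn}
C.~Moore and M.~Nilsson.
The computational complexity of sandpiles.
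\emph{Journal of Statistical Physics} 96 (1999), 205--224.

\bibitem{nn}
J.~Naor and M.~Naor.
Small-bias probability spaces: efficient constructions and
applications. \emph{SIAM Journal on Computing} 22 (1993), 838--856.

\bibitem{np}
V.-H. Nguyen and K.~Perrot.
Any shape can ultimately cross information on two-dimensional abelian
sandpile models. In \emph{Proceedings of AUTOMATA}, 2018.
arXiv:1709.00464.

\bibitem{nisan}
N.~Nisan.
The communication complexity of threshold gates.
In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, vol.~1, 1993,
301--315.

\bibitem{rz}
R.~Robere and J.~Zuiddam.
Amortized circuit complexity, formal complexity measures, and catalytic
algorithms. In \emph{Proceedings of FOCS}, 2021, 759--769.

\bibitem{sa}
H.~D. Sherali and W.~P. Adams.
A hierarchy of relaxations between the continuous and convex hull
representations for zero-one programming problems.
\emph{SIAM Journal on Discrete Mathematics} 3 (1990), 411--430.

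\end{thebibliography}

\end{document}
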